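\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KO}{\mathcal{O}}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\lett}{\leq_{\mathrm{tt}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\conv}{{\downarrow}}

\title[Non-uniform self-moduli by a single oracle construction]{Harrington's Theorem and Non-uniform Self-moduli by a Single Oracle Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerdes showed that for every ordinal notation $\alpha$ there is a self-modulus $\zeta\leT 0^{(\alpha)}$ such that no function truth-table reducible to $\zeta^{(\beta)}$, for any $\beta<\alpha$, is a uniform modulus for $\zeta$. His proof refines Harrington's solution to McLaughlin's conjecture, a transfinite tower of priority constructions linked by homeomorphisms. We give a short, self-contained proof in which the tower is replaced by an explicitly defined sequence of nested trees and one finite extension construction of length $\omega$. There are no priority arguments, no maps between levels and no special ordinal notations. The same construction proves Harrington's theorem for every computable ordinal.
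\end{abstract}

\maketitle

\section{Introduction}

\subsection{Remarks}

The goal of this paper is a simple proof of Gerdes's theorem on non-uniform self-moduli \cite{Gerdes}, which is Theorem~\ref{thm:main} below. Along the way we reprove the theorem of Harrington \cite{Harrington} on which it rests (Corollary~\ref{cor:harrington}).

Several of the ideas are borrowed. Using one tree for each jump, making the paths $1$-generic on each tree, and closing the construction with the recursion theorem are due to Harrington. Simpson \cite{Simpson} showed that Friedberg's oracle construction, together with witnesses for $\Pi^0_2$ conditions, can replace the priority argument at each level. The idea of making any two paths jointly large is due to Gerdes, as are the two short arguments of Section~\ref{sec:nonuniform} that deduce his theorem from a suitable tree. What is new is the way the tree is obtained: the delayed tests of Definition~\ref{def:test}, and Lemmas~\ref{lem:nested} and~\ref{lem:closed}. No result from the papers just cited is assumed.

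\subsection{Notation \& Background}

Strings are elements of $\omega^{<\omega}$, and $[T]$ is the set of infinite paths through a tree $T\subseteq\omega^{<\omega}$. \emph{Increasing} means strictly increasing. A function $g$ \emph{majorizes} $f$ if $g(x)\ge f(x)$ for all $x$, and \emph{dominates} $f$ if this holds for all but finitely many $x$. The code of a tuple is at least as large as each of its entries.

We write $\Phi_e^Y$ for the $e$-th program run with oracle $Y$, and regard its domain $W_e^Y$ as a set of strings. Oracles may be partial functions, and a computation that makes a query outside the domain of its oracle diverges. In $n$ steps a computation can only query numbers below $n$. As in \cite{Gerdes}, $f\lett Y$ means that $f=\Psi^Y$ for a functional $\Psi$ that is total on all total oracles.

We write $<$ for the ordering of Kleene's $\KO$ and $X^{(\beta)}$ for the jump of $X$ iterated along $\beta\in\KO$. Given $\alpha\in\KO$, the notations $\beta\le\alpha$ form a c.e.\ set on which $<$ is decidable. We number them effectively, without repetition, by an initial segment of $\omega$, and write $\#\beta$ for the number of $\beta$. See \cite{Sacks} for these facts and for effective transfinite recursion.

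\section{McLaughlin's Conjecture and the Tower of Trees}

McLaughlin conjectured that the members of a countable arithmetic subset of $\omega^\omega$ are always arithmetic singletons \cite[Problem~63]{Friedman}. Harrington's counterexample comes from a tower of trees $T_\beta\leT 0^{(\beta)}$, in which $[T_\beta]$ is the image of $[T_{\beta+1}]$ under a homeomorphism that controls one jump. Simpson \cite{Simpson} gave a priority-free tower of height $\omega$. Arbitrary heights are treated in \cite{Gerdes} and by Harrington and Gerdes \cite{HG}, who note that the earlier manuscript contains errors. They also prove incomparability results and a version for nonstandard notations, which we do not consider, and they mention an unpublished account of Harrington's method by Hjorth, which we have not seen.

The only proof of the theorem on self-moduli known to us is the one in \cite{Gerdes}. Much of its length comes from the maps between the levels. They have to be composed through limit ordinals, which requires copying parts of higher trees into lower ones along specially prepared notations. The forcing relation and the growth of the paths then have to be carried across these maps.

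\subsection{Sketch of the construction}

We arrange instead that the top tree $T_\alpha$ is a \emph{subset} of every $T_\beta$. We build it with oracle $0^{(\alpha)}$ by alternating two moves. The first appends very large numbers. The second searches, inside some $T_\beta$, for an extension meeting a given $0^{(\beta)}$-c.e.\ set. The large numbers give the growth we need directly, and the searches control the jumps.

The difficulty is to make $[T_\alpha]$ a $\Pi^0_1$ class. For this, level $\gamma$ tests a path $X$ by reading a later entry $X(\ell)$ as a stage, and checking that the approximation to $0^{(\gamma+1)}$ at that stage finds nothing wrong with $X\res n$. A correct path passes this test whenever it has a very large entry between positions $n$ and $\ell$. So the only danger comes from a test lying entirely within the result of one search, say at level $\beta$. Tests of level at most $\beta$ are passed because the search takes place inside $T_\beta$. For tests of higher level we put $\ell$ so far beyond $n$ that they do not fit within the result of the search. The higher levels can do this because they can compute how long the search takes.

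\section{Harrington's Result}

We prove the following form of Harrington's theorem. Its second clause plays the role of the uniquely small trees of \cite{Gerdes}.

\begin{theorem}\label{thm:tree}
Let $\alpha\in\KO$ be nonzero and let $V\leT 0^{(\alpha)}$ be a tree. There are a computable tree $T$ and a $0^{(\alpha)}$-computable homeomorphism $F\colon[V]\to[T]$ such that:
\begin{enumerate}
\item for each $\beta\le\alpha$, a single functional computes $X^{(\beta)}$ from $X\oplus 0^{(\beta)}$ for all $X\in[T]$;
\item every function that majorizes two distinct members of $[T]$ computes $0^{(\alpha)}$.
\end{enumerate}
\end{theorem}

Fix $\alpha$ and $V$. The letters $\beta$ and $\gamma$ range over notations $\le\alpha$.

\subsection{Preliminaries}

We use a cumulative version of the jump hierarchy. For $\beta<\alpha$, say that the triple $\langle\#\beta,e,y\rangle$ has \emph{level} $\beta$. Define a function $H$ on these triples by recursion on the level:
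\[
H(\langle\#\beta,e,y\rangle)=
\begin{cases}
1&\text{if }\Phi_e^{H_\beta}(y)\conv,\\
0&\text{otherwise,}
\end{cases}
\]
where $H_\beta$ is the restriction of $H$ to triples of level less than $\beta$. The domains of the $H_\beta$ are uniformly computable, and $H_\alpha=H$. The function $H_0$ is empty, $H_{\beta+1}$ is uniformly equivalent to the jump of $H_\beta$, and at limits we take unions. Hence $H_\beta\equiv_{\mathrm T}0^{(\beta)}$, uniformly in $\beta$.

Let $m_\beta(x)$ be the maximum of $x$ and the running times of all convergent computations
\[
\Phi_e^{H_\gamma}(y)\qquad\text{with }\gamma<\beta\text{ and }\#\gamma,e,y\le x.
\]
The function $m_\beta$ is nondecreasing and uniformly computable from $H_\beta$. Put $m=m_\alpha$. The next fact is classical (compare \cite{Solovay}).

\begin{lemma}\label{lem:modulus}
Every function $h$ that dominates $m$ computes $H$.
\end{lemma}

\begin{proof}
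After a finite change, $h$ majorizes $m$. To find $H(\langle\#\beta,e,y\rangle)$, run $\Phi_e^{H_\beta}(y)$ for $h(\max\{\#\beta,e,y\})$ steps. Answer queries of level less than $\beta$ by recursive calls, and treat any other query as divergence. By induction on $\beta$, this terminates with the correct answer.
\end{proof}

For $\gamma<\alpha$, let $H_{\gamma+1}[s]$ be defined like $H_{\gamma+1}$, except that a triple of level exactly $\gamma$ gets the value $1$ only if its computation halts within $s$ steps. This approximation is uniformly computable from $H_\gamma$, and
\begin{equation}\label{eq:settle}
s\ge m(n)\quad\Longrightarrow\quad H_{\gamma+1}[s]\text{ and }H_{\gamma+1}\text{ agree below }n.
\end{equation}

\subsection{The Desired Sequence}

We will build trees $T_\beta$ for $\beta\le\alpha$, with $T_\beta$ uniformly computable from $H_\beta$, having the following properties.
\begin{enumerate}
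\item[(a)] There is an $H$-computable homeomorphism $F\colon[V]\to[T_\alpha]$.
\item[(b)] If $X,Y\in[T_\alpha]$ are distinct, then $\max(X,Y)$ dominates $m$.
\item[(c)] For all $X\in[T_\alpha]$, $\beta<\alpha$ and $e$, some $\sigma\subset X$ either lies in $W_e^{H_\beta}$ or has no extension in $T_\beta\cap W_e^{H_\beta}$.
\item[(d)] $T_\alpha\subseteq T_\beta$ for all $\beta$.
\item[(e)] $[T_\alpha]=[T]$ for some computable tree $T$.
\end{enumerate}

\begin{lemma}\label{lem:suffices}
If \textup{(a)--(e)} hold, then $T$ and $F$ satisfy Theorem~\ref{thm:tree}.
\end{lemma}

\begin{proof}
Clause (2) follows from (b) and Lemma~\ref{lem:modulus}. For clause (1) we define, by effective transfinite recursion, functionals $\Gamma_\beta$ computing $X^{(\beta)}$ from $X\oplus H_\beta$ for all $X\in[T]$. The case $\beta=0$ is trivial, and at limits we join the earlier functionals.

Suppose we have $\Gamma_\beta$, where $\beta<\alpha$, and want to decide whether $d\in X^{(\beta+1)}$. Let $W$ be the set of strings $\sigma$ such that $\Phi_d(d)$ converges with the partial oracle $\Gamma_\beta^{\sigma\oplus H_\beta}$. This set is closed under extension and uniformly c.e.\ in $H_\beta$. For $X\in[T]$, we have $d\in X^{(\beta+1)}$ if and only if $X$ has an initial segment in $W$. Using $X\oplus H_{\beta+1}$, search for $\sigma\subset X$ that lies in $W$ or has no extension in $T_\beta\cap W$. By (c) we find one. In the first case $d\in X^{(\beta+1)}$. In the second case $d\notin X^{(\beta+1)}$, because $X\in[T_\beta]$ by (d).
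\end{proof}

\subsection{The Construction}

We first define the trees from an arbitrary index $c$. The recursion theorem will then make $c$ an index for the sequence of trees itself.

\begin{definition}\label{def:test}
An oracle $Y$ \emph{rejects} a string $\sigma$ if $\Phi_c^Y(\#\beta,\rho)$ outputs $0$ within $|\sigma|$ steps for some $\rho\subseteq\sigma$ and some $\beta\le\alpha$ with $\#\beta\le|\sigma|$.

An increasing string $\sigma$ \emph{fails at level} $\gamma<\alpha$ if there is $n$ with $\#\gamma\le n<|\sigma|$ such that
\[
\ell=m_\gamma(\sigma(n))<|\sigma|\qquad\text{and}\qquad H_{\gamma+1}[\sigma(\ell)]\text{ rejects }\sigma\res n.
\]
For $\beta<\alpha$, let $T_\beta$ be the set of increasing strings that fail at no level $\gamma\le\beta$.
\end{definition}

Note that $n\le\sigma(n)\le\ell$ here. Both rejection and failure pass to extensions, so $T_\beta$ is a tree. Deciding whether $\sigma\in T_\beta$ involves only the finitely many $\gamma\le\beta$ with $\#\gamma<|\sigma|$, so $T_\beta$ is computable from $H_\beta$, uniformly in $\beta$ and $c$.

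We now build $T_\alpha$ with oracle $H$. Effectively list $\omega^{<\omega}$ without repetition as $\eta_0,\eta_1,\dots$, with each string coming after its proper initial segments. Also list the pairs $(\beta,e)$ with $\beta<\alpha$ effectively as $R_1,R_2,\dots$. We assign an increasing string $\sigma_j$ to each $\eta_j$, starting with the empty string $\sigma_0$. At step $j>0$, let $\eta_p$ be $\eta_j$ without its last entry, let $(\beta,e)=R_{|\eta_j|}$, and proceed as follows.
\begin{enumerate}
\item[1.] Extend $\sigma_p$ to a string $\rho$ longer than each of $\sigma_0,\dots,\sigma_{j-1}$. Take each new entry $\rho(x)$ larger than $j$, $m(x)$ and all entries used so far.
\item[2.] Compute an index $i$ for the following program. With oracle $H_\beta$ and input $k$, it searches for $\tau\supseteq\rho\cat k$ in $T_\beta\cap W_e^{H_\beta}$, and it outputs the first such $\tau$ found, after running for at least $|\tau|$ steps.
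\item[3.] Choose $k$ larger than $i$, $\#\beta$, $m(|\rho|)$ and the entries of $\rho$. Ask $H$ whether $\Phi_i^{H_\beta}(k)$ converges. If it does, let $\sigma_j$ be its output. Otherwise let $\sigma_j=\rho\cat k$.
\end{enumerate}
Let $I_j=\{x:|\rho|<x<|\sigma_j|\}$ be the interval of positions, possibly empty, filled by the search. By the choice of the length of $\rho$, these intervals are pairwise disjoint. Every other position $x$ filled at step $j$, in particular the first, satisfies $\sigma_j(x)>m(x)$. Put
\[
T_\alpha=\{\sigma:\sigma\subseteq\sigma_j\text{ for some }j\text{ with }\eta_j\in V\}.
\]
If $j$ is the least witness for a nonempty $\sigma\in T_\alpha$, then $\sigma$ includes the first entry added at step $j$, so $j<\max\sigma$. Thus $T_\alpha$ is computable from $H$, uniformly in $c$.

All of these procedures terminate whatever $c$ is. The recursion theorem, whose proof applies equally to partial oracles, therefore provides $c$ such that for all $\beta\le\alpha$ and all $\sigma$,
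\[
\Phi_c^{H_\beta}(\#\beta,\sigma)=
\begin{cases}
1&\text{if }\sigma\in T_\beta,\\
0&\text{if }\sigma\notin T_\beta.
\end{cases}
\]
Fix this $c$. As $H$ extends each $H_\beta$, we have:
\begin{gather}
\text{if $\sigma\in T_\beta$ for all $\beta\le\alpha$, then no restriction of $H$ rejects $\sigma$;}\label{eq:sound}\\
\text{if $X\notin[T_\beta]$, then $H_\beta$ rejects some initial segment of $X$.}\label{eq:complete}
\end{gather}

\begin{lemma}
Properties \textup{(a)}, \textup{(b)} and \textup{(c)} hold.
\end{lemma}

\begin{proof}
Let $F(Z)=\bigcup\{\sigma_j:\eta_j\subset Z\}$. The strings assigned to the immediate successors of $\eta_p$ properly extend $\sigma_p$ and have pairwise distinct entries at position $|\sigma_p|$. So a path through $T_\alpha$ that extends $\sigma_p$ extends exactly one of them, the one determined by its next entry, and the corresponding successor lies in $V$. This gives (a).

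If $F(Z)(x)<m(x)$, then $x\in I_j$ for some $j$ with $\eta_j\subset Z$. The $I_j$ are disjoint, so if also $F(Z')(x)<m(x)$, then the same $\eta_j$ is an initial segment of $Z'$. For $Z\ne Z'$ this leaves only finitely many $x$, which gives (b).

For (c), let $X=F(Z)$ and $(\beta,e)=R_n$, and take $\sigma=\sigma_j$ where $\eta_j=Z\res n$.
\end{proof}

\begin{lemma}\label{lem:nested}
No string in $T_\alpha$ fails at any level. Hence \textup{(d)} holds.
\end{lemma}

\begin{proof}
Let $\sigma\in T_\alpha$ be a shortest counterexample, failing at level $\gamma$ with witnesses $n$ and $\ell=m_\gamma(\sigma(n))$. By minimality $\sigma\res n$ lies in every $T_\beta$, so by \eqref{eq:sound} it is not rejected by $H_{\gamma+1}$. It is rejected by $H_{\gamma+1}[\sigma(\ell)]$, using only queries below $n$. So $\sigma(\ell)<m(n)$ by \eqref{eq:settle}, and therefore
\[
\sigma(x)\le\sigma(\ell)<m(n)\le m(x)\qquad\text{for all }x\in[n,\ell].
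\]
All of these entries were thus supplied by searches. Every step begins with an entry exceeding $m$, so they were supplied by a single search. That is, for some $j$ we have $[n,\ell]\subseteq I_j$ and $\sigma\res(\ell+1)\subseteq\sigma_j$, where $\sigma_j=\Phi_i^{H_\beta}(k)\in T_\beta$ and $\beta,i,k$ are as in step $j$.

Now $\sigma_j$ also fails at level $\gamma$, so $\beta<\gamma$. Moreover $\#\beta,i<k<\sigma(n)$. Hence $\Phi_i^{H_\beta}(k)$ is one of the computations whose running time is bounded by $m_\gamma(\sigma(n))=\ell$. That running time is at least $|\sigma_j|$, and $|\sigma_j|>\ell$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $T$ be the computable tree of all strings not rejected by the empty oracle $H_0$. Then $[T]=[T_\alpha]$, so \textup{(e)} holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:nested} and \eqref{eq:sound} give $T_\alpha\subseteq T$. Conversely, suppose $X\notin[T_\alpha]$. By \eqref{eq:complete} there is a least $\beta$ such that $H_\beta$ rejects an initial segment of $X$. We must show that $\beta=0$.

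A rejecting computation makes finitely many queries, so $\beta$ is not a limit. Suppose $\beta=\gamma+1$. By minimality and \eqref{eq:complete}, $X\in[T_\gamma]$, and in particular $X$ is increasing. The approximation to $H_{\gamma+1}$ eventually answers those finitely many queries correctly, so $H_{\gamma+1}[s]$ rejects $X\res n$ whenever $n$ and $s$ are both sufficiently large. Since $X(m_\gamma(X(n)))\ge n$, any sufficiently large $n$ witnesses that an initial segment of $X$ fails at level $\gamma$. This contradicts $X\in[T_\gamma]$.
\end{proof}

By Lemma~\ref{lem:suffices}, Theorem~\ref{thm:tree} is proved.

\subsection{Consequences}

We pause to recover Harrington's theorem in the form given in \cite{Gerdes}; this is not needed in Section~\ref{sec:moduli}. Consider forcing whose conditions are the initial segments of members of $[T]$, with conjunctions treated as negated disjunctions. A path is \emph{$\alpha$-generic on $T$} if, for every computable infinitary $\Sigma_\alpha$ sentence, one of its initial segments forces that sentence or its negation.

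\begin{corollary}[Harrington]\label{cor:harrington}
For every $\alpha\in\KO$ and every tree $V\leT0^{(\alpha)}$, there is a computable tree $T$ such that $[T]$ is homeomorphic to $[V]$ and all its members are $\alpha$-generic on $T$. In particular, McLaughlin's conjecture is false.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tree} with $\alpha+1$. The truth value at $X$ of a computable $\Sigma_\alpha$ or $\Pi_\alpha$ sentence is computable from $X^{(\alpha+1)}$, uniformly in $X$ (see \cite{AK}). By clause (1) it is locally constant on $[T]$. It follows by induction that such a sentence holds of $X\in[T]$ exactly when an initial segment of $X$ forces it. Only negation needs comment. If $\neg\psi$ holds of $X$, then it holds of all paths extending some $\sigma\subset X$, so no condition extending $\sigma$ forces $\psi$, and $\sigma$ forces $\neg\psi$. If $\psi$ holds of $X$, then all long initial segments of $X$ force $\psi$, so none forces $\neg\psi$.

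For the last claim, let $\alpha=\omega$ and let $[V]$ be countable with a non-isolated point. Any arithmetic property of the corresponding point of $[T]$ is shared by all nearby points.
\end{proof}

\section{Moduli of Computation}\label{sec:moduli}

\subsection{Background}

The following terminology is due to Groszek and Slaman \cite{GS}.

\begin{definition}
A function $f$ is a \emph{modulus} for $\zeta\in\omega^\omega$ if every $g$ majorizing $f$ computes $\zeta$. It is a \emph{uniform modulus} for $\zeta$ if there is one functional $\Phi$ with $\Phi^g=\zeta$ for all such $g$. A \emph{self-modulus} is a function that is a modulus for itself.
\end{definition}

The first two notions depend only on the Turing degree of $\zeta$. A function has a modulus exactly when it is hyperarithmetic, and it then has a uniform modulus as well \cite{Solovay,GS}. We will not use these facts. They raise the question of how much more complicated than a modulus a uniform modulus may have to be.

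\subsection{Non-uniform Moduli}\label{sec:nonuniform}

\begin{theorem}[Gerdes]\label{thm:main}
For every $\alpha\in\KO$ there is a self-modulus $\zeta\leT0^{(\alpha)}$ such that, for all $\beta<\alpha$, no $f\lett\zeta^{(\beta)}$ is a uniform modulus for $\zeta$.
\end{theorem}

\begin{proof}
For $\alpha=0$ any computable function will do. Otherwise apply Theorem~\ref{thm:tree} to $V=2^{<\omega}$, and let $\zeta$ be the image under $F$ of the constant zero sequence. Then $\zeta\leT0^{(\alpha)}$, and $\zeta$ is not isolated in $[T]$.

Let $h$ majorize $\zeta$. If $h$ majorizes another member of $[T]$, then by clause (2) it computes $0^{(\alpha)}$ and hence $\zeta$. If not, then $\zeta$ is the only path through
\[
\{\sigma\in T:\sigma(x)\le h(x)\text{ for all }x<|\sigma|\}.
\]
The levels of this tree are finite and can be listed using $h$. By K\"onig's lemma, for each $x$ all strings on a sufficiently high level agree at $x$, so again $h$ computes $\zeta$. Thus $\zeta$ is a self-modulus.

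Now suppose that $\beta<\alpha$, that $\Psi$ is a truth-table functional, and that $f=\Psi^{\zeta^{(\beta)}}$ is a uniform modulus for $\zeta$ via $\Phi$. Write $f_X=\Psi^{X^{(\beta)}}$, and consider the following property of $X$:
\begin{equation}\label{eq:disagree}
\exists\tau\,\exists x\,\Bigl[\,\forall y<|\tau|\ \bigl(f_X(y)\conv\le\tau(y)\bigr)\ \text{ and }\ \Phi^\tau(x)\conv\ne X(x)\Bigr].
\end{equation}
It is false of $\zeta$, since any such $\tau$ extends to a function majorizing $f$. It is $\Sigma^0_1$ in $X^{(\beta)}$, uniformly in $X$, so it is decided by one fixed bit of $X^{(\beta+1)}$. By clause (1), it is therefore false of all $X\in[T]$ extending some $\sigma\subset\zeta$. Choose such an $X\ne\zeta$ and let $g=\max(f,f_X)$. Then $\Phi^g=\zeta\ne X$, so a long enough initial segment $\tau$ of $g$ witnesses \eqref{eq:disagree} for $X$. This is a contradiction.
\end{proof}

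The truth-table hypothesis was used only to know that $f_X$ is total. Totality is decided by one bit of $X^{(\beta+2)}$, so when $\beta+1<\alpha$ it can be secured instead by lengthening $\sigma$. For such $\beta$, and so for all $\beta<\alpha$ when $\alpha$ is a limit, the same $\zeta$ has no uniform modulus $f\leT\zeta^{(\beta)}$.

\end{document}
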